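# Box representations of bounded-degree graphs: face contacts in degree 3, five dimensions in degree 4, and sharp constants

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All graphs are finite. A *box* in $\mathbb R^k$ is a product of $k$ closed intervals. The *boxicity* of a graph is the least $k$ for which it is the intersection graph of boxes in $\mathbb R^k$. A *contact representation* uses full-dimensional boxes with disjoint interiors. It is *strict* if every nonempty intersection of two boxes has dimension $k-1$.

Let $\operatorname{box}(\Delta)$ be the largest boxicity of a graph of maximum degree at most $\Delta$. Let $\dim(\Delta)$ be the largest dimension of a poset whose comparability graph has maximum degree at most $\Delta$.

### Previous results

* **Degree 3.** Adiga and Chandran [2] proved that every graph of maximum degree 3 is the intersection graph of boxes in $\mathbb R^3$ that meet only at their boundaries, and that three dimensions are necessary. Their boxes and their contacts may be degenerate. Strict representations in $\mathbb R^3$ are known for planar graphs (Thomassen [12]).
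* **Degree 4.** This case was raised in [2] and is an open problem of Scott and Wood [10]. The best previous bound I know is $\operatorname{box}(4)\le 18$, from Esperet's bound $\Delta^2+2$ [6].
* **Large degree.** Both $\dim(\Delta)$ and $\operatorname{box}(\Delta)$ are $\Omega(\Delta\ln\Delta)$, by Erdős, Kierstead and Trotter [5] and Adiga, Bhowmick and Chandran [1]. Improving on [7, 10], Groenland, Montgomery, Nenadov and Sauermann [8] recently proved $\dim(\Delta)\le 50\Delta\ln\Delta$. Their proof gives $(20+o(1))\Delta\ln\Delta$ for both parameters.

### New results

We improve all three.

**Theorem 1.** Every graph of maximum degree at most 3 has a strict contact representation in $\mathbb R^3$.

**Theorem 2.** Every graph of maximum degree at most 4 has boxicity at most 5.

**Theorem 3.** As $\Delta\to\infty$, the following hold.

1. Every graph of maximum degree at most $\Delta$ has a contact representation in dimension $(12/\pi^2+o(1))\,\Delta\ln\Delta$.
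2. The largest boxicity of a bipartite graph of maximum degree at most $\Delta$ is $(6/\pi^2+o(1))\,\Delta\ln\Delta$. This dimension also suffices for a contact representation.
3. $\dim(\Delta)=(12/\pi^2+o(1))\,\Delta\ln\Delta$.

Theorem 1 strengthens the main theorem of [2]. Parts 2 and 3 of Theorem 3 are asymptotically exact. Two gaps remain: we obtain only $3\le\operatorname{box}(4)\le5$, and we determine $\operatorname{box}(\Delta)$ only up to a factor $2+o(1)$.

## 2. Tools for small degree

Every graph of maximum degree at most $\Delta$ is an induced subgraph of a $\Delta$-regular graph. So in Theorems 1 and 2 we may assume that $G$ is regular and connected. A *linear forest* is a disjoint union of paths. We use two Brooks-type theorems.

**Fact A** (Borodin [4]; Bollobás and Manvel [3]). The vertices of a connected cubic graph other than $K_4$ can be partitioned into an independent set and a set inducing a forest.

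**Fact B** (Schweser; see [9, §3]). Let $H$ be a connected loopless multigraph of maximum degree at most 4, other than $K_5$ or an odd cycle with every edge doubled. Then $V(H)$ can be partitioned into two sets inducing forests. Here two parallel edges count as a cycle.

In Fact B both forests may be taken to be linear. Choose the partition with the fewest edges inside the classes. A vertex with at least three edges into its own class would have at most one into the other class, and could be moved.

For $R\subseteq V(G)$ and any vertex $v$, call a neighbour $u\in R$ of $v$ *heavy* if $u$ has a neighbour in $R-v$, and *light* otherwise. Let $b(v)$ and $q(v)$ count the heavy and light neighbours of $v$. Let $\Psi(R)$ be the number of edges plus the number of isolated vertices of $G[R]$. Then
$$\Psi(R+v)-\Psi(R-v)\ \begin{cases}=b(v)&\text{if }b(v)\ge1,\\ \le 1&\text{if }b(v)=0.\end{cases}\tag{1}$$
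If $G[R]$ is a forest and $b(v)\le1$, then $G[R+v]$ is a forest.

## 3. Proof of Theorem 1

For $K_4$, put three boxes forming a T-junction on top of a fourth. Otherwise, use Fact A to choose a partition $V(G)=R\cup S$, with $G[R]$ a forest and $S$ independent, that minimises $\Psi(R)-\frac32|R|$. Call a vertex of degree 3 in $G[R]$ a *fork*. By (1):

* Every $v\in S$ has $b(v)\ge2$, since otherwise we could move it to $R$.
* Every fork is adjacent to at least two leaves of $G[R]$, since otherwise we could move it to $S$.

Let $H$ be the simple graph on $S$ in which two vertices are adjacent if they have a common neighbour in $G$. A heavy neighbour contributes at most 1 to the degree in $H$, and a light neighbour at most 2. So $H$ has maximum degree at most 4.

No component of $H$ is $K_5$. Otherwise each of its vertices would have exactly one light neighbour, and the neighbourhoods of these light vertices would partition five vertices into triples.

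By Fact B, $S$ splits into sets $X,X'$ that induce linear forests in $H$. List $X=(x_1,\dots,x_p)$ path by path. Each vertex of $R$ then has at most two neighbours in $X$, and they are consecutive. Do the same for $X'$.

**Bases.** We first give each vertex a rectangle in the plane, its *base*. The base of $x_i$ is the square of side $\frac12$ with lower left corner $(i+1,\,p+2-i)$. Let $M=|V(G)|+3$. For a vertex $u\in R$ that is not a fork, the upper right corner of its base is as follows.

| Case | Corner |
|---|---|
| $N(u)\cap X=\{x_i\}$ | $(i+\frac32,\ p+2-i)$ |
| $N(u)\cap X=\{x_i,x_{i+1}\}$ | $(i+2,\ p+2-i)$ |
| $N(u)\cap X=\emptyset$ and $u$ has degree 2 in $G[R]$ | $(M,1)$ |
| otherwise | $(1,1)$ |

The same rules applied to $X'$, rotated by $180^\circ$ about the origin, give the squares of $X'$ and the lower left corner of the base of $u$. The squares are pairwise disjoint. The base of $u$ contains $[-1,1]^2$. It meets exactly the squares of the neighbours of $u$, each in a segment of positive length.

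Now let $w$ be a fork. It has at most one neighbour of degree 2 in $G[R]$. Such a neighbour has only one neighbour in $S$, so its base reaches abscissa $M$ or $-M$.

Suppose that it reaches $M$, or that there is no such neighbour. Let $\xi$ be the smallest abscissa of a right side among the bases of the leaves adjacent to $w$. Give $w$ the base $[\xi,M]\times[-1,1]$, and call the leaves attaining $\xi$ *lateral*. In the remaining case use the mirror-image rule.

The base of $w$ misses all the squares and meets the base of each of its lateral leaves in a segment. It overlaps the base of every other neighbour in positive area. This includes the case of two adjacent forks, since both then use the right-hand rule.

**Heights.** Deleting the lateral leaves from $G[R]$ leaves a linear forest. Give the vertices of each of its paths consecutive closed unit intervals, using disjoint ranges for different paths. Give the lateral leaves of each fork disjoint nondegenerate intervals in the interior of the fork's interval. Give every vertex of $S$ an interval containing all these intervals.

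The box of a vertex is its base times its interval. Non-adjacent vertices of $R$ have disjoint intervals, and all other non-adjacent pairs have disjoint bases. For an edge of the linear forest, the bases overlap in positive area and the intervals share one point. For every other edge, the bases share a segment and the intervals overlap in positive length. So the representation is strict. ∎

## 4. Proof of Theorem 2

Let $G$ be 4-regular. We split $V(G)$ into a set inducing an interval graph and two further sets, each of which can be added at the cost of two dimensions.

### 4.1 The interval graph

Given a partition $V(G)=R\cup S$ and $v\in S$, let $a(v)$ be the number of neighbours of $v$ in $S$. Let $T(v)$ be the number of paths $vuv'$ with $u\in R$ and $v'\in S$. Call $v$ *inner* if $a(v)=2$.

**Lemma 4.** There is a partition with the following properties.

1. $G[R]$ is an interval graph.
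2. Every $v\in S$ has $a(v)\le2$, and $T(v)\le 9,6,4$ when $a(v)=0,1,2$ respectively.
3. Two non-adjacent inner vertices have no common neighbour in $R$.

*Proof.* Call $R$ *optimal* if it minimises $\Psi(R)-2|R|$ among the sets inducing forests. By (1), for every optimal $R$,
$$b(v)\le2\ \text{ for } v\in R,\qquad b(v)\ge2\ \text{ for } v\notin R.\tag{2}$$
Choose an optimal $R$ of maximum size and, subject to that, with the fewest isolated vertices.

By (2), each vertex of the forest $G[R]$ has at most two non-leaf neighbours. So its components are caterpillars, which are interval graphs.

Let $v\in S$. Then $a(v)+b(v)+q(v)=4$ and $T(v)\le2b(v)+3q(v)$. This gives statement 2 when $b(v)\ge3$.

Suppose $b(v)=2$. By (1) and the maximality of $|R|$, the graph $G[R+v]$ has a cycle. This cycle is unique, and it contains both heavy neighbours of $v$. Let $u$ be either of them. With respect to $R+v$, the two neighbours of $u$ on the cycle are heavy. So $R'=R+v-u$ is optimal, and $|R'|=|R|$.

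Adding $v$ destroys $q(v)$ isolated vertices, so deleting $u$ must create at least $q(v)$. Hence $u$ has at least $2+q(v)$ neighbours in $R+v$, and at most $2-q(v)$ in $S-v$. Therefore
$$T(v)\le 2(2-q(v))+3q(v)=6-a(v),$$
which completes statement 2.

Finally, suppose that $v,v'$ are non-adjacent inner vertices with a common neighbour $u\in R$. Then $b(v)=2$ and $u$ is heavy for $v$. The optimal set $R+v-u$ contains only one neighbour of $v'$, contradicting (2). ∎

### 4.2 Splitting $S$

Let $U$ be a set of vertices of a graph $F$. A *conflict* is a path $vuv'$ with $v,v'\in U$ and $u\notin U$. Let $c(v)$ count the conflicts with end $v$. Consider the following types of component of $F[U]$:

* **(a)** a single vertex with $c\le4$;
* **(b)** a cycle on which $c$ vanishes, or a path with at least two vertices on which $c\le2$ and $\sum c\le3$;
* **(c)** a path with at least two vertices, with $c=2$ at both ends and $c=0$ elsewhere.

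Call $U$ *admissible* in $F$ if every component has one of these types, and from each component of type (c) there is a conflict that does not lead to a different component of type (c).

**Lemma 5.** There is a partition $S=S_1\cup S_2$ such that $S_1$ is admissible in $G$ and $S_2$ is admissible in $G-S_1$.

*Proof.* Choose a partition of minimum total cost, where we charge:

* 10 for each path $vuv'$ with $u\in R$ and $v,v'$ in the same class;
* 15 for each path $vuv'$ with $u\in S_2$ and $v,v'\in S_1$;
* 21 for each edge inside $S_1$, and 22 for each edge inside $S_2$.

Fix $v\in S$ and write $a=a(v)$ and $T=T(v)$. Let $j$ be the number of neighbours of $v$ in its own class. Let $m$ and $z$ count the paths of the first and second kind with end $v$.

If $v\in S_1$, then $c(v)=m+z$ and $z\le a-j$. If $v\in S_2$, then $c(v)=m$. In the latter case let $y\le j$ count the neighbours of $v$ in $S_2$ that have a neighbour in $S_1$.

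Moving $v$ to the other class cannot lower the cost, so
$$20m+15z\le 10T+22(a-j)-21j+15\cdot\mathbf 1_{j=2}\qquad(v\in S_1),$$
$$20m-15y\le 10T+21(a-j)-22j\qquad(v\in S_2).$$
With Lemma 4 this gives the following bounds.

| $(a,j)$ | $(0,0)$ | $(1,0)$ | $(2,0)$ | $(1,1)$ | $(2,1)$ | $(2,2)$ |
|---|---|---|---|---|---|---|
| $v\in S_1$: $20m+15z\le$ | 90 | 82 | 84 | 39 | 41 | 13 |
| hence $c(v)\le$ | 4 | 4 | 4 | 1 | 2 | 0 |
| $v\in S_2$: $20m-15y\le$ | 90 | 81 | 82 | 38 | 39 | $-4$ |
| hence $c(v)\le$ | 4 | 4 | 4 | $1+y$ | $1+y$ | $y-1$ |

Single vertices therefore have type (a). Every other component of $G[S_1]$ has type (b), or has type (c) with both ends inner.

By the last column, $G[S_2]$ has no cycle. In a component of $G[S_2]$ with at least three vertices, the ends have $y=0$, and an interior vertex can have $y=2$ only if there are exactly three vertices. So such a component has type (b). In a two-vertex component of $G[S_2]$, a vertex with $c=2$ has $y=1$, so the other vertex is inner. Such a component has type (b), or has type (c) with both ends inner.

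Finally, an end of a component of type (c) is inner and has $m\ge1$. By Lemma 4(3), a conflict counted by $m$ cannot lead to a different component of type (c). ∎

### 4.3 Adding an admissible set

**Lemma 6.** Let $F$ have maximum degree at most 4, and let $U$ be admissible in $F$. If $F-U$ has a box representation in $\mathbb R^k$, where $k\ge1$, then $F$ has one in $\mathbb R^{k+2}$.

*Proof.* We seek a partition $U=X\cup X'$ with no edge between the parts, and a linear order of each part, such that:

$(*)$ No two edges of $F$ inside a part cross in its order, and the neighbours of each $u\notin U$ in each part form an interval.

**The geometry.** Suppose $(*)$ holds, and let $X=(x_1,\dots,x_p)$. Let $\lambda_i$ and $\mu_i$ be the smallest and largest indices of vertices of $X$ equal or adjacent to $x_i$. Following the standard "hook" representation of outerplanar graphs, give $x_i$ the rectangle
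$$[i,\mu_i]\times[p+1-i,\ p+1-\lambda_i].$$
For $i<j$, the rectangles of $x_i$ and $x_j$ meet exactly when $\mu_i\ge j$ and $\lambda_j\le i$. This holds for adjacent vertices. For non-adjacent vertices it would give $\lambda_j<i<j<\mu_i$, and hence two crossing edges.

Give $u\notin U$ a rectangle with upper right corner $(j,\,p+1-i)$ if its neighbours in $X$ are $x_i,\dots,x_j$, and $(0,0)$ if it has none. Treat $X'$ and the lower left corners in the same way, rotated by $180^\circ$.

The rectangles of the vertices outside $U$ all contain the origin, and every pair involving a vertex of $U$ is represented correctly. Now take the product with the given representation of $F-U$, in which each vertex of $U$ receives a box containing all the others.

**Finding the partition.** Let $H$ be the multigraph whose vertices are the components of $F[U]$, with one edge for each conflict joining different components. It has maximum degree at most 4. We treat the components of $H$ separately and concatenate the resulting orders, so assume that $H$ is connected.

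Given a part, call a pair of its vertices a *link* if they are the ends of a conflict. Let $\Gamma$ be the simple graph on that part formed by the links and the edges of $F$.

*Case 1: $H$ is not an exception in Fact B.* Let $X,X'$ correspond to two induced linear forests of $H$. Then:

* Each vertex lies in at most two links.
* A link between different components of $F[U]$ is a bridge of $\Gamma$.
* A path component contains at most one link, and a cycle component contains none.

So every block of $\Gamma$ is an edge or a cycle, and contains at most one link. In particular, the links form vertex-disjoint paths.

In a plane drawing, blocks can be reflected and can be permuted around cut vertices. Hence each component of $\Gamma$ has a drawing in which every cycle bounds an inner face, and the boundary walk of the outer face traverses each path of links without interruption. Start this walk at the beginning of such a traversal, if there is one. Keep one visit to each vertex, using the uninterrupted traversal for the vertices on each path of links. In the resulting order no edges cross and linked vertices are consecutive. This gives $(*)$.

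In the remaining cases $H$ is 4-regular. So all components of $F[U]$ have type (a) or (c), and no conflict has both ends in one component. Note that a component of $\Gamma$ that is a cycle with a non-link edge can also be ordered as required: list it around the cycle, starting after that edge.

*Case 2: $H$ is a doubled odd cycle.* For each component of $F[U]$, either the two conflicts to each neighbouring component start at the same vertex, or they start at different ends of a path. Call the component *split* in the second case.

Since the cycle is odd, some two adjacent components are both split or both not split. Put these two in $X$ and assign the others alternately. The two components either form a cycle of $\Gamma$ with a non-link edge, or are joined by a single link. Both situations were handled above.

*Case 3: $H=K_5$, with $\ell\ge1$ components of type (c).* Admissibility gives $\ell\le4$. There are $10-\binom{5-\ell}{3}>2\ell$ triangles of $H$ containing a component of type (c). Each such component lies in exactly two triangles whose two edges at it start at the same end.

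So some triangle contains a component of type (c) and passes through each such component from one end to the other. Put its three components in $X$, where they form a cycle of $\Gamma$ with a non-link edge. Put the other two, which are joined by a single link, in $X'$.

*Case 4: $H=K_5$ on five single vertices.* If three of them have a common neighbour, put these three in $X$ and the other two in $X'$. Since $H$ is simple, $(*)$ holds.

Otherwise the ten conflicts have distinct middle vertices. By the degree bound, these are all the neighbours of the five vertices. After a perturbation, we may assume that the right endpoints in the first coordinate of the representation of $F-U$ are distinct. Let $u$ be the middle vertex with the smallest right endpoint. Let $s,s''$ be its neighbours in $U$, and let $s'$ be a third of the five vertices. Put $s,s',s''$ in $X$ in this order, and put the other two in $X'$.

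The construction now makes just one error: the boxes of $u$ and $s'$ meet. To repair it, shorten the interval of $s'$ in the first coordinate so that it starts just after the right endpoint of $u$. All neighbours of $s'$ have larger right endpoints than $u$, so no edge is lost. ∎

Start from an interval representation of $G[R]$. Apply Lemma 6 to $S_2$ in $G-S_1$, and then to $S_1$ in $G$. This gives a representation in $\mathbb R^5$ and proves Theorem 2. ∎

## 5. The upper bounds in Theorem 3

Put $f(s)=-\ln(1-e^{-s})$. This function is positive and decreasing on $(0,\infty)$, and
$$\zeta:=\int_0^\infty f(s)\,ds=\sum_{j\ge1}j^{-2}=\pi^2/6.$$
We use the Lovász Local Lemma in the following form: if each event has probability at most $p$ and is mutually independent of all but at most $D$ others, and $4pD\le1$, then with positive probability none occurs.

A *list* is a sequence of distinct elements. It *exposes $x$ against* a set $e$ if it contains $x$ and no element of $e$ precedes $x$. We allow $x\in e$.

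**Lemma 7.** Suppose that every edge of a hypergraph has at most $d$ vertices and every vertex lies in at most $d$ edges. Then there are at most $(2/\zeta+o(1))\,d\ln d$ lists of vertices such that every vertex is exposed against every edge by some list. The lists can be grouped into pairs of disjoint lists.

Step 1 below is due to Füredi and Kahn [7]. Step 3 follows the idea of [8] that orders on colours need only work for most colour sets. The constant comes from combining these with the construction in Step 2.

*Proof.* Fix $\delta\in(0,1)$ and an integer $K\ge1$, and let $d\to\infty$. Put
$$\rho_0=\prod_{j=1}^K(1-e^{-j\delta}),\qquad \rho=\rho_0^{1-\delta}>\rho_0.$$

**Step 1.** Partition the vertices at random into $h=\lceil d/\ln^2d\rceil$ parts, and put $k=\lceil(1+\delta)\ln^2d\rceil$. By Chernoff's bound, a given edge has more than $k$ vertices in some part with probability at most $h\exp(-\delta^2\ln^2d/3)$. By the Local Lemma with $D=d^2$, there is a partition in which this never happens. We treat each part $W$ separately.

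**Step 2.** Put
$$m=2\lceil k/(2K\delta)\rceil,\qquad b=\left\lceil\frac{\ln(20k^2d)}{\ln(1/\rho)}\right\rceil,\qquad q=\lceil k\rho^{-b}\rceil.$$
A *batch* is the following random family of $Km$ lists of colours from $[q]$. Each colour $c$ independently chooses a uniform permutation $\pi_c$ of $[K]$. In each of $K$ rounds it also chooses one of $m$ buckets, uniformly and independently. Each bucket of round $i$ gives one list, sorted by increasing $\pi_c(i)$, with ties broken arbitrarily. The lists of a round are disjoint and $m$ is even, so they can be paired.

Fix a colour $c$ and $k$ other colours, and condition on the choices of $c$. Another colour $c'$ *threatens* $c$ in round $i$ if it chooses the same bucket and $\pi_{c'}(i)\le\pi_c(i)$. This has probability $\pi_c(i)/(Km)$. The probability that it does so in two given rounds is at most $m^{-2}$. So the probability that there is no threat in a set $I$ of rounds is
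$$\Big(1-\sum_{i\in I}\frac{\pi_c(i)}{Km}+O(m^{-2})\Big)^k\longrightarrow\prod_{i\in I}e^{-\delta\pi_c(i)}.$$
By inclusion–exclusion, $c$ is threatened in every round with probability $\rho_0+o(1)$. Thus, for large $d$, a batch fails to expose a given colour against a given set of at most $k$ colours with probability at most $\rho$.

**Step 3.** Take $2b$ independent batches, and call $b$ of them *forward* and $b$ *backward*. A tuple of colours is *good* if:

* its entries are distinct;
* each entry is exposed against the tuple by a forward list and by a backward list;
* every other colour is exposed against the tuple by some list.

A subtuple of a good tuple is good. A uniformly random $k$-tuple fails to be good with probability at most
$$k^2/q+2k\rho^b+q\rho^{2b}\le5k\rho^b\le\frac1{4kd}.$$
Fix batches for which this bound holds, and colour $W$ uniformly at random. By the Local Lemma with $D=kd$, there is a colouring in which $e\cap W$ has a good colour tuple for every edge $e$.

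Fix an order of each colour class. In each list, replace every colour by its class, in this order for forward lists and in the reverse order for backward lists.

Let $x\in W$ and let $e$ be an edge. If the colour of $x$ does not occur on $e\cap W$, then some list exposes $x$ against $e$. Otherwise it occurs on exactly one vertex $u\in e\cap W$. In at least one of the two directions $u$ does not precede $x$, so again some list exposes $x$ against $e$.

The total number of lists is
$$2bKmh=\left(\frac{2(1+\delta)}{(1-\delta)\,\delta\sum_{j\le K}f(j\delta)}+o(1)\right)d\ln d.$$
The constant tends to $2/\zeta$ as $\delta\to0$ and $K\delta\to\infty$. ∎

**General graphs.** Apply Lemma 7 to the closed neighbourhoods $N[v]$, with $d=\Delta+1$. Extend each list to an order of all the vertices by appending the missing ones. In the corresponding coordinate, give $v$ the interval from the first position of a vertex of $N[v]$ to the position of $v$. If this interval is a point, extend it by $\frac12$ to the left.

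Adjacent vertices meet in every coordinate. Suppose a list exposes $x\ne v$ against $N[v]$. Then the two intervals are disjoint if $x\notin N[v]$, and share only an endpoint if $x\in N[v]$. So we have a contact representation.

**Bipartite graphs.** Let the sides be $X$ and $Y$, which we may assume nonempty. Apply Lemma 7 to the sets $N(y)\subseteq X$ for $y\in Y$. Use one coordinate for each pair of disjoint lists, as follows.

* The vertices of the first list get disjoint nondegenerate intervals in $(-\infty,-1)$, from left to right.
* The vertices of the second list get disjoint nondegenerate intervals in $(1,\infty)$, from right to left.
* The other vertices of $X$ get $[-1,1]$.
* Each $y\in Y$ gets the smallest interval that contains $[-1,1]$ and meets the intervals of all its neighbours.

A list exposing $x$ against $N(y)$ makes the intervals of $x$ and $y$ disjoint or touching, as required. It also separates $x$ from the rest of $X$. In one further coordinate, give the vertices of $Y$ disjoint intervals, and give the vertices of $X$ an interval containing them all. This is a contact representation in dimension $(1/\zeta+o(1))\Delta\ln\Delta$.

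**Posets.** By Füredi and Kahn [7], a poset has dimension at most $t$ if there are $t$ linear orders of its elements with the following property: for every ordered incomparable pair $(x,y)$, some order puts $x$ before all of $\{z:z\ge y\}$. Apply Lemma 7 to these sets, with $d=\Delta+1$, and extend the lists to linear orders.

## 6. The lower bounds in Theorem 3

Call a bipartite graph with sides $X,Y$ *$t$-representable* if there are real numbers $a_i(x)$ and $b_i(y)$ such that, for all $x\in X$ and $y\in Y$,
$$xy\in E\iff a_i(x)\le b_i(y)\ \text{ for all } i\in[t].$$
A bipartite graph of boxicity $k$ is $2k$-representable, since two intervals meet exactly when two endpoint inequalities hold. If the poset in which $x<y$ exactly when $xy\in E$ has dimension $t$, then the graph is $t$-representable. So both lower bounds follow from the next proposition, on taking $d=\Delta/(1+\varepsilon)$ and letting $\varepsilon\to0$.

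**Proposition 8.** Fix $\varepsilon\in(0,\frac12)$. For large $d$, there is a bipartite graph of maximum degree at most $(1+\varepsilon)d$ that is not $t$-representable, where $t=\lfloor(1-2\varepsilon)(2/\zeta)\,d\ln d\rfloor$.

As in [5], we take a random graph and apply a union bound over truncated orders.

*Proof.* Put
$$n=\lceil e^{\ln^5d}\rceil,\quad p=\frac dn,\quad L=\Big\lceil\frac{3\ln d}p\Big\rceil,\quad r=\lceil\ln^3d\rceil,\quad g=\lceil n^{3/4}\rceil,\quad\rho=d^{\varepsilon-1}.$$
Let $|X|=|Y|=n$, and let $G$ contain each pair $xy$ independently with probability $p$.

With probability $1-o(1)$, the maximum degree is at most $(1+\varepsilon)d$, by Chernoff's bound. Also with probability $1-o(1)$, there is an edge between every $L$-subset of $X$ and every $L$-subset of $Y$, because $\binom nL^2e^{-pL^2}\le d^{-L}$.

**Step 1: schemes.** A *scheme* consists of lists $A_1,\dots,A_t$ in $X$ and $B_1,\dots,B_t$ in $Y$, all of length $L$, with each vertex in at most $r$ lists. A vertex in exactly $r$ lists is *saturated*. Each side has at most $tL/r=o(n)$ saturated vertices. The number of schemes is at most
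$$n^{2tL}=\exp\big(O(n\ln^7d)\big).\tag{3}$$

A pair $xy$ of unsaturated vertices is *forced* if both of the following hold:

* In every list containing $x$, some neighbour of $y$ precedes $x$.
* In every list containing $y$, some neighbour of $x$ precedes $y$.

A graph *fits* the scheme if every forced pair is an edge.

Suppose that $G$ is $t$-representable and has an edge between any two $L$-sets on opposite sides. We claim that $G$ fits some scheme. For $i=1,\dots,t$ in turn, let $A_i$ list the $L$ not yet saturated vertices of $X$ with the largest values of $a_i$, in decreasing order. Define $B_i$ in the same way from the smallest values of $b_i$, in increasing order.

Let $xy$ be forced, and fix $i$. There is an edge $x'y'$ with
$$a_i(x)\le a_i(x')\le b_i(y')\le b_i(y).$$
Indeed, if $x\in A_i$ we can take $y'=y$, and if $y\in B_i$ we can take $x'=x$. Otherwise any edge between $A_i$ and $B_i$ works. Hence $xy$ is an edge, which proves the claim.

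By (3), it now suffices to show that for every fixed scheme,
$$\Pr(G\text{ fits})\le\exp\big(-\Omega(nd^{\varepsilon}/\ln^{13}d)\big).\tag{4}$$

**Step 2: classes.** Cut each list into consecutive *segments* of length $h=\lfloor n/d^2\rfloor$, numbered $0,1,2,\dots$; the last may be shorter. Give each position in segment $j\ge1$ the weight $f(pjh)$. The total weight of a list is at most $h\sum_{j\ge1}f(pjh)\le\zeta/p$. The weight of a vertex is the total weight of its positions. So the weights on $X$ sum to at most $2(1-2\varepsilon)n\ln d$.

Discard the following vertices of $X$:

* the $o(n)$ saturated vertices;
* the at most $th=o(n)$ vertices lying in some segment numbered 0;
* the vertices of weight greater than $2(1-\varepsilon)\ln d$, of which there are at most $\frac{1-2\varepsilon}{1-\varepsilon}n\le(1-\varepsilon)n$.

Group the remaining vertices according to the set of segments containing them. There are $O(d^2\ln^2d)$ segments, so there are at most $d^{3r}=n^{o(1)}$ groups. Split each group into *classes* of size $g$ and discard the leftovers. The classes cover at least $\varepsilon n/2$ vertices.

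An ordered pair $(x,u)$ of distinct vertices in one class is *usable* if the positions of $x$ in the lists where $x$ precedes $u$ have total weight at most $(1-\varepsilon)\ln d$. At least one of $(x,u)$ and $(u,x)$ is usable. So there are $\Omega(ng)$ usable pairs. Do the same in $Y$.

**Step 3: witnesses.** For a usable pair $(x,u)$ and $y\in Y$, let $\operatorname{Row}(x,u;y)$ be the event that:

* $uy$ is an edge; and
* in every list where $x$ precedes $u$, the vertex $y$ has a neighbour in a segment before that of $x$.

On this event, a neighbour of $y$ precedes $x$ in every list containing $x$.

The earlier segments contain neither $x$ nor $u$. If $x$ lies in segment $j$ of a list, the requirement for that list has probability at least $1-e^{-pjh}=e^{-f(pjh)}$. Increasing events are positively correlated (Harris's inequality), so
$$\Pr(\operatorname{Row}(x,u;y))\ge p\rho.\tag{5}$$
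Define $\operatorname{Col}(y,w;x)$ symmetrically for usable pairs $(y,w)$ in $Y$.

A *configuration* is a tuple $C=(x,u,y,w)$ with $(x,u)$ and $(y,w)$ usable. Let $E_C$ be the event that $\operatorname{Row}(x,u;y)$ and $\operatorname{Col}(y,w;x)$ hold and $xy$ is a non-edge. These three conditions depend on disjoint sets of pairs. Put
$$Z_C=\frac{\mathbf 1_{E_C}}{\Pr(\operatorname{Row}(x,u;y))\,\Pr(\operatorname{Col}(y,w;x))},\qquad Z=\sum_CZ_C.$$
Then $\mathbb EZ_C=1-p$, so $\mathbb EZ=\Omega(n^2g^2)$.

When $E_C$ holds, let $\sigma(C)$ consist of $xy$, $uy$, $xw$, and the edges joining $y$ (respectively $x$) to its first neighbour in each required list. Otherwise let $\sigma(C)=\emptyset$. We have $|\sigma(C)|\le s:=2r+3$. If $E_C$ holds, then any graph that agrees with $G$ on $\sigma(C)$ has the forced non-edge $xy$, and so does not fit.

For each pair $e\in X\times Y$, put $\alpha_e=\sum_{C:\,e\in\sigma(C)}Z_C$. Every graph $G'$ that fits then satisfies
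$$\sum_{e\in E(G)\triangle E(G')}\alpha_e\ge Z.\tag{6}$$

**Step 4: overlaps.** We claim that
$$\mathbb E\|\alpha\|_2^2\le\frac{5s^4Lg^2}{\rho}\,\mathbb EZ.\tag{7}$$
We have $\|\alpha\|_2^2\le s\sum_CZ_CW_C$, where $W_C$ is the sum of $Z_{C'}$ over all $C'$ with $\sigma(C')\cap\sigma(C)\ne\emptyset$.

Fix $C$, and condition on $E_C$ and on the identities of the first neighbours. This fixes some pairs as edges, all of them in $\sigma(C)$, and some pairs as non-edges. The other pairs remain independent. Write $\mathbb E'$ for the conditional expectation. It suffices to show that $\mathbb E'W_C\le5s^3Lg^2/\rho$.

Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the sets of ends of the pairs in $\sigma(C)$. Each has size at most $s$. For $x'\in X$ and $y'\in Y$ put
$$P(x',y')=\sum_{u':\,(x',u')\text{ usable}}\frac{\mathbf 1_{\operatorname{Row}(x',u';y')}}{\Pr(\operatorname{Row}(x',u';y'))},$$
and define $Q(x',y')$ symmetrically from the events $\operatorname{Col}$. These two variables depend on disjoint sets of pairs, so they are conditionally independent. The configurations $(x',u',y',w')$ with given $x',y'$ contribute at most $P(x',y')Q(x',y')$ to $W_C$.

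The events $\operatorname{Row}$ are increasing, so $\mathbb E'P(x',y')\le g$ when $y'\notin Y_0$. In general, by (5), the term indexed by $u'$ has conditional expectation at most $1/\rho$ if $u'\notin X_0$, and at most $1/(p\rho)\le L/\rho$ if $u'\in X_0$. The same bounds hold for $Q$. Note also that $g\le L$.

The pairs $(x',y')\in X_0\times Y_0$ therefore contribute at most $s^2(2sL/\rho)^2$ to $\mathbb E'W_C$. This is $o(Lg^2/\rho)$, because $g^2\ge n^{3/2}$.

For any other contributing configuration, a shared pair has the form $x''y'$ or $x'y''$. Consider the first form. Then $y'\in Y_0$, so $x'\notin X_0$ and $\mathbb E'Q(x',y')\le g$. Moreover, $x'$ shares a class or a list with a vertex of $X_0$. So $x'$ lies in a fixed set $D$ of size at most $s(rL+g)\le s^2L$. Each $u'\in X_0$ lies in at most $g$ usable pairs $(x',u')$. Hence, for each $y'\in Y_0$,
$$\sum_{x'\in D}\mathbb E'P(x',y')\le\frac{|D|g}\rho+\frac{sgL}\rho\le\frac{2s^2Lg}\rho.$$
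So the first form contributes at most $2s^3Lg^2/\rho$, and by symmetry so does the second. This proves (7).

**Step 5: concentration.** Let $\mathcal A$ be the set of graphs that fit, which we may assume nonempty. The convex distance from $G$ to $\mathcal A$ is
$$\tau(G)=\sup_{\beta\ge0,\ \|\beta\|_2=1}\ \min_{G'\in\mathcal A}\ \sum_{e\in E(G)\triangle E(G')}\beta_e.$$
Talagrand's inequality [11] states that $\Pr(\mathcal A)\,\mathbb E\,e^{\tau^2/4}\le1$. By (6), $Z\le\tau\|\alpha\|_2$. Cauchy–Schwarz and (7) now give
$$\mathbb E\tau^2\ge\frac{(\mathbb EZ)^2}{\mathbb E\|\alpha\|_2^2}\ge\frac{\rho\,\mathbb EZ}{5s^4Lg^2}=\Omega\Big(\frac{nd^\varepsilon}{\ln^{13}d}\Big).$$
By Jensen's inequality, $\Pr(\mathcal A)\le\exp(-\mathbb E\tau^2/4)$, which is (4). This proves Proposition 8 and completes the proof of Theorem 3. ∎
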